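\documentclass[10pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rem}{Remark}

\title{Chasing Convex Bodies by Averaging Perturbed Optima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{convex body chasing}, a player in a $d$-dimensional normed space must enter each of $N$ convex sets as it is revealed, while travelling not much farther than would be necessary in hindsight. Sellke proved that competitive ratio $d$ is achievable in every norm, that $d+1$ is achievable when the requests are convex functions, and that the ratio is $O(\sqrt{d\log N})$ in Euclidean space.

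We give a short, self-contained proof of all three bounds. The player adds a random linear term to the offline problem and moves to the expected endpoint of the optimal path. The service cost is bounded by deleting the last step of that path. Both movement bounds come from one inequality, which compares the movement with the volume of a thin boundary layer of the dual ball. The proof uses neither continuous time nor the divergence theorem.
\end{abstract}

\section{Introduction}

Fix a normed space $X$ of dimension $d$. In \emph{chasing convex functions}, a player starts at $x_0=0$. At each time $n=1,\dots,N$ the player is shown a convex function $f_n\geq 0$ and then chooses $x_n\in X$, paying a \emph{movement cost} $\|x_n-x_{n-1}\|$ and a \emph{service cost} $f_n(x_n)$. In \emph{chasing convex bodies}, the request is a convex set $K_n$, the player must choose $x_n\in K_n$, and only movement is charged. An online algorithm is $\alpha$-\emph{competitive} if its total cost is always at most $\alpha\cdot\OPT$, where $\OPT$ is the least cost of a path chosen with all requests known.

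Friedman and Linial \cite{FL93} posed the problem, and the first finite ratio in all dimensions was the bound $2^{O(d)}$ of \cite{BLLS19}. For nested bodies, \cite{BKLLS20} used the Steiner point to obtain $O(\min(d,\sqrt{d\log N}))$ in Euclidean space. Two concurrent papers removed the nesting assumption. Argue, Gupta, Guruganesh and Tang \cite{AGGT21} follow Steiner points of level sets of the work function. Their proof is Euclidean, and it loses constant factors to a doubling scheme and to a reduction from functions to bodies. Sellke \cite{Sel20} introduced the \emph{functional Steiner point} and obtained the ratios $d$ and $d+1$ in every norm. The ratio $d$ is exact for $\ell^\infty$, and Christianson \cite{Chr26} recently proved a lower bound of $\Omega(d)$ for every norm.

\paragraph{Main Result}

We give a new proof of \cite[Theorem 1.1]{Sel20}, with an explicit Euclidean constant. It is the conjunction of Theorem~\ref{thm:linear}, Corollary~\ref{cor:linear} and Theorem~\ref{thm:euclid} below.

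\begin{thm}\label{thm:main}
Every $d$-dimensional normed space admits a deterministic online algorithm with service cost at most $\OPT$ and movement cost at most $d\cdot\OPT$. It is $(d+1)$-competitive for chasing convex functions and $d$-competitive for chasing convex bodies. In Euclidean space the same algorithm has movement cost at most $\sqrt{2d\log(2N)}\cdot\OPT$, so it is $O(\sqrt{d\log N})$-competitive for both problems when $N\geq2$.
\end{thm}

The proof in \cite{Sel20} has three substantial components, and we need none of them.
\begin{enumerate}
\item The service cost is bounded there by passing to continuous time, differentiating the conjugate of the work function in time, and discretizing again. We use a one-line inequality in discrete time, Proposition~\ref{prop:basic}(\ref{it:step}).
\item The movement cost is bounded there through a second formula for the Steiner point, which involves the divergence theorem, cone measure and normals to the dual ball. We translate a subset of the ball by a small vector (Lemma~\ref{lem:layer}).
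\item The Euclidean bound is obtained there from a separate concentration estimate for each step, followed by an optimization over step sizes. We apply Lemma~\ref{lem:layer} again, with a better estimate of one volume.
\end{enumerate}

The point we follow is not new. It is Sellke's functional Steiner point, evaluated at integer times (Section~\ref{sec:relation}), and the use of Jensen's inequality for the service cost is also his. Charging movement to monotone increments that telescope, and cancelling a linear term by symmetry, go back to \cite{BKLLS20}. Our simplification comes from analyzing this point in the way Kalai and Vempala \cite{KV05} analyze \emph{follow the perturbed leader}. Proposition~\ref{prop:basic}(\ref{it:step}) is a form of their be-the-leader inequality, and Lemma~\ref{lem:layer} adapts their observation that a cube mostly overlaps its small translates. The maximal inequality in Section~\ref{sec:euclid} is classical. A related $\sqrt{\log N}$ bound for Steiner points of nested sets, in terms of Gaussian width, appears in \cite[Lemma B.3]{LGD26}.

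\section{Problem Setup}

We treat both problems at once. A \emph{request} is a lower semicontinuous convex function $f:X\to[0,\infty]$ that is finite somewhere. This includes all finite convex functions $f\geq0$. A nonempty closed convex set $K$ is represented by the function equal to $0$ on $K$ and $\infty$ elsewhere. For a path $y=(y_1,\dots,y_n)$, with $y_0=0$, put
\[
\cost_n(y)=\sum_{k=1}^n\big(\|y_k-y_{k-1}\|+f_k(y_k)\big),
\qquad\text{so that}\qquad \OPT=\inf_y\cost_N(y)<\infty .
\]
We write $\|\cdot\|$ also for the dual norm on $X^*$. Let $B=\{v\in X^*:\|v\|<1\}$ be the \emph{open} dual ball, and let $\mu$ be Lebesgue measure on $X^*$, scaled so that $\mu(B)=1$. Logarithms are natural.

Two textbook facts about convexity are used. A finite concave function on an open convex set is differentiable almost everywhere \cite[Theorem 25.5]{Roc70}. Also, Jensen's inequality $f(\E Z)\leq\E f(Z)$ holds for every request $f$ and integrable $Z$, since $f$ is a supremum of affine functions \cite[Theorem 12.1]{Roc70}.

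\section{Perturbed Optima and Their Average}

For $v\in B$, consider the offline problem in which a step $u$ costs $\|u\|-\langle v,u\rangle$ instead of $\|u\|$. Its optimal value at time $n$ is
\begin{equation}\label{eq:F}
F_n(v)=\min_y\big(\cost_n(y)-\langle v,y_n\rangle\big)
=\min_y\sum_{k=1}^n\big(\|y_k-y_{k-1}\|-\langle v,y_k-y_{k-1}\rangle+f_k(y_k)\big).
\end{equation}
The objective is lower semicontinuous, finite somewhere, and at least $1-\|v\|$ times the length of $y$, so the minimum is attained. Let $z_n(v)$ be the endpoint of a minimizing path. We set $F_0=0$ and $z_0=0$, and note that $F_N(0)=\OPT$.

\begin{defn}\label{def:alg}
At time $n$ the algorithm moves to
\[
x_n=\int_B z_n\dd\mu .
\]
\end{defn}

This point depends only on $f_1,\dots,f_n$. The next proposition shows that it is well defined, and collects everything we need about $F_n$.

\begin{prop}\label{prop:basic}
For all $v,w\in B$:
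\begin{enumerate}
\item\label{it:step} $F_n(v)-F_{n-1}(v)\geq f_n(z_n(v))\geq0$ for $n\geq1$.
\item\label{it:tangent} $F_n(w)\leq F_n(v)-\langle w-v,z_n(v)\rangle$ for $n\geq0$.
\item\label{it:budget} $\int_S F_N\dd\mu\leq\mu(S)\cdot\OPT$ for every measurable $S\subseteq B$ with $S=-S$.
\item\label{it:int} $z_n$ is uniquely determined almost everywhere, and is integrable on $B$.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{it:step}) Evaluate the sum in \eqref{eq:F} on a minimizing path ending at $z_n(v)$. Its first $n-1$ terms total at least $F_{n-1}(v)$, and its last term is at least $f_n(z_n(v))$.

(\ref{it:tangent}) Use the same path as a candidate for $F_n(w)$.

(\ref{it:budget}) By (\ref{it:tangent}), $F_N(w)\leq\OPT-\langle w,z_N(0)\rangle$. The linear term integrates to zero over $S$.

(\ref{it:int}) As a minimum of affine functions, $F_n$ is concave. By (\ref{it:tangent}), $z_n=-\nabla F_n$ wherever the gradient exists, which is almost everywhere. By (\ref{it:step}) and (\ref{it:tangent}), $0\leq F_n\leq C:=F_n(0)+\|z_n(0)\|$. A concave function on an interval with values in $[0,C]$ has total variation at most $2C$. By Fubini's theorem, each partial derivative of $F_n$ is therefore integrable on $B$.
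\end{proof}

\section{Linear Competitive Ratio}

\begin{thm}\label{thm:linear}
In every $d$-dimensional normed space, the points of Definition~\ref{def:alg} satisfy
\[
\sum_{n=1}^N f_n(x_n)\leq\OPT
\qquad\text{and}\qquad
\sum_{n=1}^N\|x_n-x_{n-1}\|\leq d\cdot\OPT .
\]
\end{thm}

\begin{cor}\label{cor:linear}
The algorithm is $(d+1)$-competitive for functions and $d$-competitive for bodies.
\end{cor}

\begin{proof}
For functions, add the two bounds. For bodies, the first bound makes every $f_n(x_n)$ finite. Hence $x_n\in K_n$ and the service cost is zero.
\end{proof}

To measure the movement, choose unit vectors $e_1,\dots,e_N\in X^*$ with
\[
\langle e_n,x_{n-1}-x_n\rangle=\|x_n-x_{n-1}\|,
\]
and for $0<\eps<1$ let
\[
A_\eps=\{v\in B:\ v+\eps e_n\in B\text{ and }v-\eps e_n\in B\text{ for all }n\leq N\}.
\]
This set is open and symmetric, and it contains $(1-\eps)B$. Thus
\begin{equation}\label{eq:volume}
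\mu(B\setminus A_\eps)\leq1-(1-\eps)^d\leq d\eps .
\end{equation}
The next lemma charges each step of the algorithm to the growth of $F_n$ on the layer $B\setminus A_\eps$. The layer is the same for every step, so the charges telescope.

\begin{lem}\label{lem:layer}
$\displaystyle\sum_{n=1}^N\|x_n-x_{n-1}\|\leq\OPT\cdot\liminf_{\eps\downarrow0}\frac{\mu(B\setminus A_\eps)}{\eps}$.
\end{lem}

\begin{proof}
Write $A=A_\eps$ and $G_n=F_n-F_{n-1}\geq0$. For $v\in A$ and $w=v+\eps e_n\in B$, Proposition~\ref{prop:basic}(\ref{it:tangent}) gives
\[
F_{n-1}(w)\leq F_{n-1}(v)-\eps\langle e_n,z_{n-1}(v)\rangle,
\qquad
F_n(v)\leq F_n(w)+\eps\langle e_n,z_n(w)\rangle .
\]
Adding these yields $\eps\langle e_n,z_{n-1}(v)-z_n(w)\rangle\leq G_n(w)-G_n(v)$. Integrate over $v\in A$. Since $G_n\geq0$ and $A+\eps e_n\subseteq B$,
\[
\eps\Big\langle e_n,\int_A z_{n-1}\dd\mu-\int_{A+\eps e_n}z_n\dd\mu\Big\rangle
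\leq\int_{A+\eps e_n}G_n\dd\mu-\int_A G_n\dd\mu
\leq\int_{B\setminus A}G_n\dd\mu .
\]
Now sum over $n$ and apply Proposition~\ref{prop:basic}(\ref{it:budget}) to the symmetric set $B\setminus A$:
\[
\sum_{n=1}^N\Big\langle e_n,\int_A z_{n-1}\dd\mu-\int_{A+\eps e_n}z_n\dd\mu\Big\rangle
\leq\frac1\eps\int_{B\setminus A}F_N\dd\mu
\leq\OPT\cdot\frac{\mu(B\setminus A)}{\eps}.
\]
By \eqref{eq:volume}, $A$ and $A+\eps e_n$ are subsets of $B$ of measure at least $1-d\eps$. Since $z_{n-1}$ and $z_n$ are integrable, the two integrals on the left tend to $x_{n-1}$ and $x_n$ as $\eps\downarrow0$. So the left side tends to the movement cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Jensen's inequality and parts (\ref{it:step}) and (\ref{it:budget}) of Proposition~\ref{prop:basic} give
\[
\sum_{n=1}^N f_n(x_n)\leq\int_B\sum_{n=1}^N f_n(z_n(v))\dd\mu(v)\leq\int_B F_N\dd\mu\leq\OPT .
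\]
The movement bound is Lemma~\ref{lem:layer} together with \eqref{eq:volume}.
\end{proof}

\section{Competitive Ratio $O(\sqrt{d\log N})$ in Euclidean Space}\label{sec:euclid}

In Euclidean space a typical point of $B$ is almost orthogonal to all of $e_1,\dots,e_N$, so the layer is thinner than \eqref{eq:volume} allows for. We include a proof of the standard estimate that expresses this.

\begin{lem}\label{lem:max}
Let $e_1,\dots,e_N$ be unit vectors, let $\theta$ be uniform on the unit sphere of $\mathbb R^d$, and put $m=\max_n|\langle e_n,\theta\rangle|$. Then $\E m\leq\sqrt{2\log(2N)/d}$.
\end{lem}

\begin{proof}
Write a standard Gaussian vector as $g=\rho\theta$, with $\rho=\|g\|$ independent of $\theta$. Since $\E\rho^{2k}\geq(\E\rho^2)^k=d^k$, the even moments of $\langle e_n,\theta\rangle$ are at most those of $\langle e_n,g\rangle/\sqrt d$. The odd moments vanish, so $\E\exp(\pm\lambda\langle e_n,\theta\rangle)\leq\exp(\lambda^2/(2d))$. Hence for $\lambda>0$,
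\[
\exp(\lambda\E m)\leq\E\exp(\lambda m)\leq2N\exp\big(\lambda^2/(2d)\big).
\]
Take $\lambda=\sqrt{2d\log(2N)}$.
\end{proof}

\begin{thm}\label{thm:euclid}
If $X$ is Euclidean, then $\sum_{n=1}^N\|x_n-x_{n-1}\|\leq\sqrt{2d\log(2N)}\cdot\OPT$.
\end{thm}

\begin{proof}
Write a uniform point of $B$ as $v=r\theta$. The radius $r$ is independent of $\theta$, and $\Pr(r\geq1-a)\leq da$ for all $a\geq0$. Let $m$ be as in Lemma~\ref{lem:max}. If $r<1-\eps m-\eps^2$, then for every $n$,
\[
\|v\pm\eps e_n\|^2\leq r^2+2r\eps m+\eps^2\leq(r+\eps m)^2+\eps^2<(1-\eps^2)^2+\eps^2<1,
\]
so $v\in A_\eps$. Conditioning on $\theta$ therefore gives $\mu(B\setminus A_\eps)\leq d(\eps\,\E m+\eps^2)$. By Lemma~\ref{lem:layer} the movement cost is at most $d\,\E m\cdot\OPT$, and Lemma~\ref{lem:max} finishes the proof.
\end{proof}

The service cost is at most $\OPT$ by Theorem~\ref{thm:linear}, so Theorem~\ref{thm:main} is proved.

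\section{Relation to the Functional Steiner Point}\label{sec:relation}

This section is only for comparison with \cite{Sel20}. The work function is
\[
W_n(x)=\min_y\big(\cost_n(y)+\|x-y_n\|\big),
\]
and its functional Steiner point $s(W_n)$ is the average over $v\in B$ of the minimizer of $W_n(x)-\langle v,x\rangle$.

\begin{prop}
The algorithm of Definition~\ref{def:alg} is $x_n=s(W_n)$.
\end{prop}

\begin{proof}
For $v\in B$ we have $\|x-y_n\|-\langle v,x\rangle\geq-\langle v,y_n\rangle$, with equality exactly when $x=y_n$. So $W_n(x)-\langle v,x\rangle$ has minimum $F_n(v)$, and its minimizers are the endpoints of the optimal paths in \eqref{eq:F}.
\end{proof}

\begin{rem}
Section 6.1 of \cite{Sel20} analyzes the rule $x_n=s(W_n)$ for bodies, and suggests that for functions the detour through continuous time may be unavoidable. Theorem~\ref{thm:main} shows that the direct rule works for functions too, with the same guarantees.
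\end{rem}

\begin{thebibliography}{BKL+20}

\bibitem[AGGT21]{AGGT21}
C.~J. Argue, A.~Gupta, G.~Guruganesh, and Z.~Tang.
Chasing convex bodies with linear competitive ratio.
\emph{Journal of the ACM}, 68(5), 2021. arXiv:1905.11877.

\bibitem[BKL+20]{BKLLS20}
S.~Bubeck, B.~Klartag, Y.~T. Lee, Y.~Li, and M.~Sellke.
Chasing nested convex bodies nearly optimally.
In \emph{SODA}, 2020. arXiv:1811.00999.

\bibitem[BLLS19]{BLLS19}
S.~Bubeck, Y.~T. Lee, Y.~Li, and M.~Sellke.
Competitively chasing convex bodies.
In \emph{STOC}, 2019.

\bibitem[Chr26]{Chr26}
N.~Christianson.
A linear lower bound for convex body chasing in every norm.
arXiv:2610.32670, 2026.

\bibitem[FL93]{FL93}
J.~Friedman and N.~Linial.
On convex body chasing.
\emph{Discrete \& Computational Geometry}, 9:293--321, 1993.

\bibitem[KV05]{KV05}
A.~Kalai and S.~Vempala.
Efficient algorithms for online decision problems.
\emph{Journal of Computer and System Sciences}, 71(3):291--307, 2005.

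\bibitem[LGD+26]{LGD26}
T.~Loginov, A.~Gasnikov, Y.~Dorn, A.~Shestakov, N.~Tupitsa, O.~Osmanov, and D.~Dvinskikh.
The complexity of convex optimization with mismatched geometry.
arXiv:2609.32910, 2026.

\bibitem[Roc70]{Roc70}
R.~T. Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\bibitem[Sel20]{Sel20}
M.~Sellke.
Chasing convex bodies optimally.
In \emph{SODA}, 2020. arXiv:1905.11968.

\end{thebibliography}

\end{document}
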